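\documentclass{article}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
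\numberwithin{equation}{section}

\title{Mean Field Fluctuations of Neural Networks:\\ Optimal Sobolev Spaces and ReLU Units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Sobolev spaces in which the central limit theorem holds for a network with one hidden layer, trained by stochastic gradient descent in the mean-field regime. Let $D$ be the number of parameters of one unit and $\bar\mu_0$ their initial law. The fluctuations of the empirical measure converge, as processes with values in $H^{-s}_{\rm loc}$, whenever $s>D/2$ and $\bar\mu_0\in H^{1-s}_{\rm loc}$. Both conditions are necessary if the initial gradient noise has rank at least two. The theorem of Sirignano and Spiliopoulos required $s\geq 3\lceil D/2\rceil+7$, a smooth bounded activation, and compact supports. Our result allows unbounded activations, data and initial weights. It also covers ReLU units with regular data and initial weights satisfying $|c|\leq|w|$. The last restriction cannot be dropped: we give a ReLU network with Gaussian initialization for which the central limit theorem is false.
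\end{abstract}

\section{Introduction}

A network with one hidden layer of $N$ units, normalized by $1/N$ and trained by stochastic gradient descent (SGD) for a number of steps proportional to $N$, is an interacting particle system. The empirical distribution of its parameters has a deterministic limit \cite{SSLLN,MMN,CB,RV}. Sirignano and Spiliopoulos \cite[Theorem 1.5]{SS} proved that the fluctuations around this limit are Gaussian and solve a linear stochastic partial differential equation (SPDE). They assume an activation in $C_b^\infty$ and compactly supported data and initial weights. Convergence takes place in the dual Sobolev space $W^{-s,2}$ with $s\geq 3\lceil D/2\rceil+7$, where $D$ is the number of parameters of one unit.

This paper finds the exact range of $s$. The answer depends on the initial law $\bar\mu_0$, because the limit has two parts. One is the sampling error of the initialization, transported by the mean-field flow, and it requires $s>D/2$. The other is the divergence of a random displacement field multiplied by the mean-field measure, and it requires $\bar\mu_0\in H^{1-s}_{\rm loc}$. We prove that these conditions are sufficient, and that they are necessary when the gradient noise is nondegenerate. The threshold is therefore $D/2$ for bounded initial densities and $D/2+1$ for arbitrary initial laws. We also weaken the hypotheses enough to include the rectified linear unit (ReLU), for which a single SGD step is a discontinuous function of the parameters.

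The proof follows the displacement of each unit from its mean-field trajectory. Only the drift averaged over the data has to be linearized, while the noise needs only to be continuous in mean square. This is what allows a discontinuous $\sigma'$. A deterministic inequality (Lemma \ref{L:displace}) then converts second moments of the displacements into Sobolev bounds without losing derivatives. Necessity comes from a lower bound for the same energy, computed on the Gaussian limit at a small time.

The proof in \cite{SS} uses the Hilbert space method of Fernandez and M\'el\'eard \cite{FM}, in which each Hilbert--Schmidt embedding costs more than $D/2$ derivatives. Descours, Guillin, Michel and Nectoux \cite{DGMN} extended the theorem to mini-batches, added noise and unbounded labels. They work with smooth bounded units, compactly supported initial weights, and weighted spaces of order at least $4\lceil D/2\rceil+7$. The recent papers \cite{DGLMNS,DL}, on the covariance of the limit and on nonlinear observables, keep that framework. Gess, Gvalani and Konarovskyi \cite{GGK} prove a central limit theorem with a rate for an SPDE model of SGD, and \cite{Comp} treats the output of trained compositional networks. For particles driven by independent Brownian motions, the optimal regularity of the limit is studied in \cite{WZZ}. To our knowledge, neither a sharp Sobolev condition nor a central limit theorem for ReLU units was previously available for the SGD dynamics of \cite{SS}.

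Several of our tools come from earlier work. The coupling with independent particles is classical \cite{Sznitman} and is used in \cite{SS}. Describing fluctuations through the linearized flow goes back to Braun and Hepp \cite{BH}, and Chen, Rotskoff, Bruna and Vanden-Eijnden \cite{CRBV} used it for the gradient flow of shallow networks. The invariant cone $|c|\leq|w|$, together with a regularity condition on the data, was used by Wojtowytsch \cite{W} to construct the mean-field flow for ReLU units. Lemma \ref{L:displace} is in the spirit of Loeper's bound of the $\dot H^{-1}$ distance by the Wasserstein distance \cite{Loeper}.

We now describe the model. Let $d\geq1$ and $D=d+1$. For $\theta=(c,w)\in\R\times\R^d$ and $x\in\R^d$, put
\[
\phi(\theta,x)=c\,\sigma(w\cdot x),\qquad b(\theta,x)=\big(\sigma(w\cdot x),\ c\,\sigma'(w\cdot x)\,x\big).
\]
Given a learning rate $\alpha>0$ and samples $(x_k,y_k)$, the parameters and the network output evolve by
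\begin{equation}\label{SGD}
\theta^i_{k+1}=\theta^i_k+\frac{\alpha}{N}\big(y_k-g^N_k(x_k)\big)\,b(\theta^i_k,x_k),\qquad
g^N_k(x)=\frac1N\sum_{i=1}^N\phi(\theta^i_k,x).
\end{equation}
We write $\nu^N_k=\frac1N\sum_i\delta_{\theta^i_k}$, $\mu^N_t=\nu^N_{\floor{Nt}}$ and $\la f,\mu\ra=\int f\,d\mu$. The horizon $0<T<\infty$ is fixed. Three weights will be used throughout:
\[
\ell(\theta)=1+|\theta|,\qquad \rho(x,y)=1+|x|+|y|,\qquad \varpi(x,y)=(1+|x|)\rho(x,y).
\]

\begin{assumption}\label{A1}\leavevmode
\begin{itemize}
\item $\sigma$ is Lipschitz, and $\sigma'$ is a bounded Borel function equal to the derivative of $\sigma$ wherever that exists.
\item The samples $(x_k,y_k)$ are i.i.d.\ with law $\pi$, and $\int\varpi^2d\pi<\infty$.
\item The $\theta^i_0$ are i.i.d.\ with law $\bar\mu_0$ and independent of the samples, and $\la e^{\lambda\ell},\bar\mu_0\ra<\infty$ for all $\lambda$.
\item With $\Delta(w,\bar w)=\int\varpi\,|\sigma'(w\cdot x)-\sigma'(\bar w\cdot x)|\,d\pi$, one of the following holds.
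\begin{itemize}
\item[(A)] $\Delta(w,\bar w)\leq C|w-\bar w|$ for all $w,\bar w$. In this case we set $\K=\R^D$.
\item[(B)] $\sigma(z)=\max(z,az)$ with $0\leq a<1$, $\Delta(w,\bar w)\leq C|w-\bar w|/|\bar w|$ for $\bar w\neq0$, and $\bar\mu_0(\K)=1$, where $\K=\{(c,w):|c|\leq|w|,\ w\neq0\}$.
\end{itemize}
\end{itemize}
\end{assumption}

\subsection{The Mean-Field Limit}

Let $\mathcal G$ be the Banach space of continuous functions on $\R^d$ with finite norm $\norm{g}_*=\sup_x|g(x)|/(1+|x|)$. The mean-field limit is described by the system
\begin{equation}\label{MF}
\begin{gathered}
\partial_tX_t(\theta)=v_t(X_t(\theta)),\qquad X_0(\theta)=\theta\in\K,\qquad \bar\mu_t=\bar\mu_0\circ X_t^{-1},\\
v_t(\theta)=\alpha\int\big(y-\bar g_t(x)\big)b(\theta,x)\,d\pi,\qquad \bar g_t(x)=\la\phi(\cdot,x),\bar\mu_t\ra .
\end{gathered}
\end{equation}

\begin{lemma}\label{L:flow}
Under Assumption \ref{A1}, the system \eqref{MF} has a unique solution with $\bar g\in C_{\mathcal G}([0,T])$. The maps $X_t$ send $\K$ into $\K$, and there is a constant $C_0$ such that for $\theta,\theta'\in\K$ and $t\leq T$,
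\begin{equation}\label{flow}
\begin{gathered}
C_0^{-1}\ell(\theta)\leq\ell(X_t(\theta))\leq C_0\ell(\theta),\\
e^{-C_0\ell(\theta)}|\theta-\theta'|\leq|X_t(\theta)-X_t(\theta')|\leq e^{C_0\ell(\theta)}|\theta-\theta'|.
\end{gathered}
\end{equation}
\end{lemma}

The proof is in Appendix \ref{App:flow}. By the chain rule, $\bar\mu$ solves the measure evolution equation of \cite{SSLLN}. To linearize around it we need one more condition.

\begin{assumption}\label{A2}
For almost every $t\leq T$, the field $v_t$ is differentiable at $\bar\mu_t$-almost every point.
\end{assumption}

\begin{remark}\label{R:examples}
Given the first three items of Assumption \ref{A1}, the fourth item and Assumption \ref{A2} hold in each of the following cases (see Appendix \ref{App:examples}).
\begin{enumerate}
\item[(i)] $\sigma\in C^2$ with $\sigma''$ bounded, for example tanh, softplus or GELU. This contains the setting of \cite{SS}, and allows Gaussian data and Gaussian initial weights.
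\item[(ii)] $\bar\mu_0$ has a density, and either $\sigma'$ is Lipschitz, or $\sigma(z)=\max(-1,\min(z,1))$ with bounded data and a bounded density for $x$.
\item[(iii)] $\sigma$ is the ReLU or a leaky ReLU, and $0\neq|w|\geq|c|$ holds $\bar\mu_0$-almost surely. The input $x$ has a Gaussian density or a continuous compactly supported density, $\E[y\,|\,x]$ is continuous, and $\E[y^2\,|\,x]$ grows at most polynomially. One may take $c$ uniform on $[-1,1]$ and $w$ uniform on the unit sphere.
\end{enumerate}
\end{remark}

\subsection{Main Result: A Sharp Central Limit Theorem}

The fluctuations of the empirical measure and of the output are
\[
\eta^N_t=\sqrt N(\mu^N_t-\bar\mu_t),\qquad h^N_t=\sqrt N(g^N_{\floor{Nt}}-\bar g_t).
\]
The covariance of the initial gradient noise is the $D\times D$ matrix
\[
\Sigma(\theta)=\alpha^2\Cov_\pi\big[(y-\bar g_0(x))\,b(\theta,x)\big].
\]
We denote by $D_S([0,T])$ the Skorokhod space of $S$-valued paths. The Sobolev spaces are defined in Section \ref{S:Sobolev}.

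\begin{theorem}\label{T:main}
Let Assumptions \ref{A1} and \ref{A2} hold. There is a centered Gaussian process $(\bar\eta,h)$, given by \eqref{Zh}--\eqref{etabar}, with the following properties.
\begin{enumerate}
\item[(a)] Suppose that
\begin{equation}\label{cond}
s>\frac D2\qquad\text{and}\qquad\bar\mu_0\in H^{1-s}_{\rm loc}(\R^D).
\end{equation}
Then, for every bounded domain $\Theta\subset\R^D$, $\eta^N$ converges in distribution to $\bar\eta$ in $D_{W^{-s,2}(\Theta)}([0,T])$, and $\bar\eta$ has continuous paths in $W^{-s,2}(\Theta)$.
\item[(b)] Conversely, suppose that $\Sigma$ has rank at least two at every point of the support of $\bar\mu_0$. If $s\geq0$ and $\{\eta^N\}$ is relatively compact in $D_{W^{-s,2}(\Theta)}([0,T])$ for every bounded domain $\Theta$, then \eqref{cond} holds.
\item[(c)] $h^N$ converges in distribution to $h$ in $D_{L^2(\pi)}([0,T])$. For $f\in C_c^\infty(\R^D)$,
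\begin{align}
\la f,\bar\eta_t\ra={}&\la f,\bar\eta_0\ra+\int_0^t\la v_r\cdot\nabla f,\bar\eta_r\ra\,dr\notag\\
&-\alpha\int_0^t\!\!\int h_r(x)\la b(\cdot,x)\cdot\nabla f,\bar\mu_r\ra\,d\pi\,dr+\la f,\bar M_t\ra,\label{SPDE}
\end{align}
where $\la f,\bar M_t\ra$ is a Gaussian martingale, independent of $\bar\eta_0$, with variance
\[
\alpha^2\int_0^t\Var_\pi\big[(y-\bar g_r(x))\la b(\cdot,x)\cdot\nabla f,\bar\mu_r\ra\big]dr .
\]
\end{enumerate}
\end{theorem}

Pairings of $\bar\eta_r$ with functions that are not smooth are defined by \eqref{etabar}. In that sense $h_r=\la\phi,\bar\eta_r\ra$, so \eqref{SPDE} is the SPDE of \cite{SS}.

\begin{corollary}\label{C:main}
Under Assumptions \ref{A1} and \ref{A2}, the convergence in Theorem \ref{T:main}(a) holds for every $s>D/2+1$. If $\bar\mu_0$ gives mass at most $Cr^\gamma$ to balls of radius $r$, where $0<\gamma\leq2$, it holds for every $s>D/2+1-\gamma/2$. If $\bar\mu_0$ has a bounded density, it holds if and only if $s>D/2$. In every dimension, there are models satisfying the hypotheses of \cite{SS} for which it fails at $s=D/2+1$.
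\end{corollary}

Thus the smallest integer exponent valid for the whole class of \cite{SS} is $\floor{D/2}+2$. Some nondegeneracy is needed in part (b). If $y=0$ and $c^i_0=0$ almost surely, then no unit moves, and convergence holds for all $s>D/2$ whatever the law of $w^i_0$.

It is natural to ask whether case (B) extends to all initial laws, and in particular to the Gaussian law. It does not.

\begin{theorem}\label{T:counter}
Let $d=1$, $\sigma(z)=\max(z,0)$, and let $\bar\mu_0$ be the standard Gaussian law on $\R^2$. Let $x$ be uniform on $[-1,1]$, with $y=x$ when $x>0$, and with $y$ an independent symmetric sign when $x<0$. For every sufficiently small $t>0$ there is $f\in C_c^\infty(\R^2)$ such that, for every $m\in\R$, no subsequence of $\sqrt N(\la f,\mu^N_t\ra-m)$ converges to a Gaussian law, degenerate or not.
\end{theorem}

This example satisfies all of Assumption \ref{A1}, case (B), except $\bar\mu_0(\K)=1$.

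\subsection{Outline of Paper}

Section \ref{S:Sobolev} introduces the function spaces and the displacement inequality. Section \ref{S:prelim} derives the equation for the displacements, and Section \ref{S:compact} proves the compactness estimates. The limit is constructed and identified in Section \ref{S:ident}, and its regularity is studied in Section \ref{S:nec}. Theorem \ref{T:main} and Corollary \ref{C:main} are proved in Section \ref{S:proof}, and Theorem \ref{T:counter} in Section \ref{S:counter}. Section \ref{S:concl} lists what remains open. Constants $C$ may change from line to line and never depend on $N$.

\section{Sobolev Spaces}\label{S:Sobolev}

For $p\in\R$, the space $H^p=H^p(\R^D)$ has norm $\norm{u}_p^2=\int|\hat u(\xi)|^2(1+|\xi|^2)^pd\xi$. We write $u\in H^p_{\rm loc}$ if $\chi u\in H^p$ for all $\chi\in C_c^\infty$. For $s\geq0$, let $W^{s,2}_0(\Theta)$ be the closure of $C_c^\infty(\Theta)$ in $H^s$, and let $W^{-s,2}(\Theta)$ be its dual. For integer $s$ these are the spaces of \cite{SS}, with equivalent norms.

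In the rest of this section $s>D/2$, so $s>1$ and $\beta:=2s-D>0$. Let $k_u(z)=e^{-|z|^2/(2u)}$, and for $0<\eps\leq1$ set
\[
K_\eps(z)=\int_0^\eps k_u(z)\,u^{\beta/2-1}du,\qquad
\Gamma_\eps(z)=\int_0^\eps\frac{u^{\beta/2-1}}{u+|z|^2}\,du .
\]
Near the origin, $\Gamma_1(z)$ is of order $|z|^{\beta-2}$ if $\beta<2$, of order $\log(1/|z|)$ if $\beta=2$, and bounded if $\beta>2$. For $L\geq1$,
\begin{equation}\label{scale}
|z'|\leq L|z|\quad\Longrightarrow\quad\Gamma_\eps(z)\leq L^2\,\Gamma_\eps(z').
\end{equation}
For a finite signed measure $\nu$, Fourier inversion of $k_u$ gives
\begin{equation}\label{fourier}
[\nu]_\eps^2:=\iint K_\eps(z-z')\,\nu(dz)\nu(dz')=c_D\int|\hat\nu(\xi)|^2\int_0^\eps u^{s-1}e^{-u|\xi|^2/2}du\,d\xi,
\end{equation}
with $c_D>0$. Consequently, with constants independent of $\eps$,
\begin{equation}\label{highfreq}
[\nu]_1\asymp\norm{\nu}_{-s},\qquad\int_{|\xi|^2\geq1/\eps}|\hat\nu(\xi)|^2(1+|\xi|^2)^{-s}d\xi\leq C[\nu]_\eps^2 .
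\end{equation}

The first lemma is the usual energy criterion of potential theory, in the form that we need.

\begin{lemma}\label{L:energy}
A probability measure $\mu$ belongs to $H^{1-s}_{\rm loc}$ if and only if
\begin{equation}\label{energy}
\iint_{U\times U}\Gamma_1(z-z')\,\mu(dz)\mu(dz')<\infty
\end{equation}
for every ball $U$. It suffices that each point of the support of $\mu$ have a neighborhood $U$ satisfying \eqref{energy}.
\end{lemma}

\begin{proof}
Let $G(z)=\int_0^1k_u(z)u^{\beta/2-2}du$. Since $s>1$, the computation in \eqref{fourier} and Tonelli's theorem give $\iint G(z-z')\,d\nu\,d\nu\asymp\norm{\nu}^2_{1-s}$ for finite positive measures $\nu$. Moreover,
\begin{equation}\label{GGamma}
G\leq C\Gamma_1,\qquad\Gamma_1\leq C(1+G).
\end{equation}
The first bound follows from $k_u(z)/u\leq C/(u+|z|^2)$. For the second we may assume $|z|\leq1$. The range $u\geq|z|^2$ contributes at most $e^{1/2}G(z)$ to $\Gamma_1(z)$. The remaining range contributes at most $C|z|^{\beta-2}$, which is comparable to the contribution of $u\in[|z|^2/2,|z|^2]$ to $G(z)$. Taking $\nu=\chi\mu$ with $\chi\geq0$ proves the equivalence. The last assertion follows by a finite covering, since $\Gamma_1$ is bounded away from the origin.
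\end{proof}

\begin{lemma}\label{L:displace}
For all $z_i,a_i\in\R^D$, $\chi_i\in[0,1]$ and $0<\eps\leq1$,
\[
\Big[\frac1{\sqrt N}\sum_{i=1}^N\chi_i\big(\delta_{z_i+a_i/\sqrt N}-\delta_{z_i}\big)\Big]_\eps^2
\leq C\eps^{\beta/2}+\frac{C}{N^2}\sum_{i\neq j}\chi_i\chi_j|a_i|^2\,\Gamma_\eps(z_i-z_j),
\]
where $C$ depends only on $s$ and $D$.
\end{lemma}

\begin{proof}
Expand the square. The diagonal terms contribute at most $2K_\eps(0)=C\eps^{\beta/2}$ in total. The term with $i\neq j$ is $N^{-1}\chi_i\chi_j\int_0^\eps\Delta_u\,u^{\beta/2-1}du$, where, with $z=z_i-z_j$, $a=a_i/\sqrt N$ and $a'=a_j/\sqrt N$,
\begin{align*}
\Delta_u&=k_u(z+a-a')-k_u(z+a)-k_u(z-a')+k_u(z)\\
&=-\int_0^1\!\!\int_0^1a^\top\nabla^2k_u(z+pa-qa')\,a'\,dp\,dq .
\end{align*}
Put $m=|a|+|a'|$, and note that $|\nabla^2k_u(z)|\leq C/(u+|z|^2)$. If $m\leq|z|/2$, the integral formula gives $|\Delta_u|\leq Cm^2/(u+|z|^2)$. If $m>|z|/2$, the two formulas give
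\[
|\Delta_u|\leq C\min\Big(1,\frac{m^2}u\Big)\leq\frac{Cm^2}{u+m^2}\leq\frac{Cm^2}{u+|z|^2}.
\]
Now integrate in $u$, use $m^2\leq2(|a_i|^2+|a_j|^2)/N$, and sum over $i\neq j$.
\end{proof}

\section{Preliminary Calculations}\label{S:prelim}

Let $\HH=L^2(\pi)$, with norm $\norm{\cdot}$ and inner product $(\cdot,\cdot)$. We regard $\phi(\theta)$ and $b(\theta)$ as elements of $\HH$ and $\HH^D$. Define
\[
\kappa(\delta)^2=\inf_{m\geq0}\Big\{m\delta+\int\varpi^2\one_{\{\varpi>m\}}d\pi\Big\}.
\]
The function $\kappa$ is bounded and nondecreasing, and $\kappa(\delta)\to0$ as $\delta\to0$. Splitting according to whether $\varpi>m$ shows that, for a function $U$ and a constant $a$,
\begin{equation}\label{interp}
|U|\leq a\varpi\ \text{ and }\int|U|\,d\pi\leq a\delta\quad\Longrightarrow\quad\norm U\leq a\kappa(\delta).
\end{equation}

\begin{lemma}\label{L:basic}
Let $\theta\in\R^D$, $\bar\theta\in\K$, $\delta=|\theta-\bar\theta|$ and $\Lambda=\ell(\theta)+\ell(\bar\theta)$. Then
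\begin{gather}
|b(\theta,x)|\leq C\ell(\theta)(1+|x|),\quad\norm{\phi(\theta)}_*\leq C\ell(\theta)^2,\quad\norm{\phi(\theta)-\phi(\bar\theta)}_*\leq C\Lambda\delta,\label{b1}\\
\int\rho\,|b(\theta)-b(\bar\theta)|\,d\pi\leq C\ell(\bar\theta)\delta,\qquad\norm{\rho\,(b(\theta)-b(\bar\theta))}\leq C\Lambda\kappa(\delta),\label{b2}\\
\norm{\phi(\theta)-\phi(\bar\theta)-b(\bar\theta)\cdot(\theta-\bar\theta)}\leq C\Lambda\kappa(\delta)\delta.\label{b3}
\end{gather}
\end{lemma}

\begin{proof}
The bounds \eqref{b1} hold because $\sigma$ is Lipschitz. Next,
\[
|b(\theta,x)-b(\bar\theta,x)|\leq C\delta|x|+|\bar c|\,|x|\,|\sigma'(w\cdot x)-\sigma'(\bar w\cdot x)|,
\]
so the integral in \eqref{b2} is at most $C\delta+|\bar c|\Delta(w,\bar w)$. This is at most $C\ell(\bar\theta)\delta$ in case (A). It is at most $C\delta$ in case (B), because $|\bar c|\leq|\bar w|$. The second bound in \eqref{b2} follows from \eqref{interp}. Finally, for every $x$,
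\[
\phi(\theta,x)-\phi(\bar\theta,x)=\int_0^1b(\bar\theta+p(\theta-\bar\theta),x)\cdot(\theta-\bar\theta)\,dp .
\]
Indeed, the argument of $\sigma$ is affine in $p$, so either it is constant or it is a point of differentiability for almost every $p$. Now \eqref{b3} follows from \eqref{b2}.
\end{proof}

Only $\bar\theta$ has to lie in $\K$ in this lemma. We shall therefore not need the SGD iterates to stay in $\K$. In particular,
\begin{equation}\label{vLip}
|v_t(\theta)|\leq C\ell(\theta),\qquad|v_t(\theta)-v_t(\bar\theta)|\leq C\ell(\bar\theta)|\theta-\bar\theta|\qquad(\theta\in\R^D,\ \bar\theta\in\K).
\end{equation}

We couple each unit to the mean-field trajectory with the same starting point. Set
\[
\theta^i(t)=\theta^i_{\floor{Nt}},\qquad\bar\theta^i(t)=X_t(\theta^i_0),\qquad Z^i_t=\sqrt N\big(\theta^i(t)-\bar\theta^i(t)\big),\qquad\ell_i=\ell(\theta^i_0),
\]
and let $\tilde\eta^N_t=\sqrt N\big(\frac1N\sum_i\delta_{\bar\theta^i(t)}-\bar\mu_t\big)$. Let $\F_k$ be generated by the initial parameters and the samples $(x_j,y_j)$ with $j<k$. Let $\tau$ be the first $k\geq0$ such that
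\begin{equation}\label{tau}
\la\ell^2,\nu^N_k\ra>C_0^2\la\ell^2,\bar\mu_0\ra+1\qquad\text{or}\qquad\frac1N\sum_{j<k}\varpi(x_j,y_j)>T\int\varpi\,d\pi+1 .
\end{equation}
This is an $(\F_k)$-stopping time. By \eqref{SGD} and \eqref{b1}, for $k<\tau$,
\begin{equation}\label{beforetau}
\norm{g^N_k}_*\leq C,\qquad\ell(\theta^i_k)\leq\ell_i\prod_{j<k}\Big(1+\frac CN\varpi(x_j,y_j)\Big)\leq C\ell_i .
\end{equation}
Put $T_N=T\wedge(\tau/N)$ and $I_N=\{t\in[0,T]:t<\tau/N\}$, and define
\[
Z^i_*=\sup_{t\leq T_N}|Z^i_t|,\qquad h_*=\sup_{t\in I_N}\norm{h^N_t},\qquad\zeta_*=\sup_{t\leq T}\norm{\la\phi,\tilde\eta^N_t\ra},
\]
with $h_*=0$ if $\tau=0$.

Let $\xi^i_k$ be $\alpha(y_k-g^N_k(x_k))b(\theta^i_k,x_k)$ minus its conditional mean given $\F_k$, and let $\mathcal M^i_t=N^{-1/2}\sum_{k<\floor{Nt}\wedge\tau}\xi^i_k$. Subtracting \eqref{MF} from \eqref{SGD} gives, for $t\leq T_N$,
\begin{equation}\label{Zeq}
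Z^i_t=\int_0^t\Big[\sqrt N\big(v_r(\theta^i(r))-v_r(\bar\theta^i(r))\big)-\alpha\big(h^N_r,b(\theta^i(r))\big)\Big]dr+\mathcal M^i_t+R^i_t .
\end{equation}
Here $R^i_t$ accounts for the drift on $[\floor{Nt}/N,t]$, and $|R^i_t|\leq C\ell_i/\sqrt N$ by \eqref{beforetau}. The output satisfies
\begin{equation}\label{heq}
h^N_t=\la\phi,\tilde\eta^N_t\ra+\frac1{\sqrt N}\sum_{i=1}^N\big(\phi(\theta^i(t))-\phi(\bar\theta^i(t))\big).
\end{equation}

\section{Compactness Estimates}\label{S:compact}

We first bound the displacements conditionally on the initialization. Lemma \ref{L:displace} then controls the high frequencies of $\eta^N$.

\subsection{Uniform bound on the displacements}

\begin{lemma}\label{L:uniform}
We have $\sup_N\E\zeta_*^4<\infty$. There are events $A_N\in\F_0$, symmetric in the units, such that $\Omega_N=A_N\cap\{\tau>NT\}$ satisfies $\PP(\Omega_N)\to1$, and
\begin{equation}\label{condbound}
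\E\big[(Z^i_*)^2+h_*^2\,\big|\,\F_0\big]\leq e^{C\ell_i}(1+\zeta_*)^2\quad\text{on }A_N .
\end{equation}
In particular, for every $\lambda$,
\begin{equation}\label{uncond}
\sup_N\E\big[\one_{A_N}e^{\lambda\ell_1}\big((Z^1_*)^2+h_*^2\big)\big]<\infty .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{L:basic}, the path $t\mapsto\phi(X_t(\theta))$ is $C^1$ in $\HH$. Its norm in the Hilbert space $W^{1,2}([0,T];\HH)$ is at most $C\ell(\theta)^2$, and this space embeds continuously in $C_\HH([0,T])$. Centered i.i.d.\ variables $U_i$ in a Hilbert space satisfy $\E\norm{N^{-1/2}\sum_iU_i}^4\leq3\E\norm{U_1}^4$. This proves the bound on $\zeta_*$.

By \eqref{beforetau} and Doob's inequality, $\E[\sup_{t\leq T}|\mathcal M^i_t|^2\,|\,\F_0]\leq C\ell_i^2$. The integrand in \eqref{Zeq} is bounded by $C\ell_i(|Z^i_r|+\norm{h^N_r})$. Gronwall's lemma gives
\begin{equation}\label{pathwise}
\sup_{r\leq t\wedge T_N}|Z^i_r|\leq e^{C\ell_i}\Big(1+\sup_{r\leq T}|\mathcal M^i_r|+\int_0^{t\wedge T_N}\norm{h^N_r}\,dr\Big).
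\end{equation}
By \eqref{heq} and \eqref{b1}, $\norm{h^N_t}\leq\zeta_*+CN^{-1}\sum_i\ell_i|Z^i_t|$ for $t\in I_N$. Let
\[
a(t)=\E\Big[\sup_{r\in I_N,\,r\leq t}\norm{h^N_r}^2\,\Big|\,\F_0\Big]^{1/2},
\]
which is finite by \eqref{beforetau}. Minkowski's inequality yields, for a constant $\lambda_0$,
\[
a(t)\leq\zeta_*+\la e^{\lambda_0\ell},\nu^N_0\ra\Big(1+\int_0^ta(r)\,dr\Big).
\]
Take $A_N=\{\la e^{\lambda_0\ell},\nu^N_0\ra\leq2\la e^{\lambda_0\ell},\bar\mu_0\ra\}$, whose probability tends to one. On $A_N$, Gronwall's lemma gives $a(T)\leq C(1+\zeta_*)$. Together with \eqref{pathwise}, this proves \eqref{condbound}. The Cauchy--Schwarz inequality then gives \eqref{uncond}.

The probability that the second condition in \eqref{tau} occurs by step $NT$ tends to zero, by the law of large numbers. As for the first condition, on $\{\tau\leq NT\}$ we have
\[
\la\ell^2,\nu^N_\tau\ra^{1/2}\leq C_0\la\ell^2,\nu^N_0\ra^{1/2}+\frac1{\sqrt N}\Big(\frac1N\sum_i(Z^i_*)^2\Big)^{1/2}.
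\]
The right side converges in probability to $C_0\la\ell^2,\bar\mu_0\ra^{1/2}$. Hence $\PP(\tau\leq NT)\to0$.
\end{proof}

\subsection{Compact containment of $\eta^N$}

\begin{lemma}\label{L:contain}
Assume \eqref{cond}, and let $\chi\in C_c^\infty(\R^D)$ with $0\leq\chi\leq1$. Then $\sup_{t\leq T}\norm{\chi\eta^N_t}_{-s}$ is bounded in probability, and for every $\delta>0$,
\[
\lim_{R\to\infty}\limsup_{N\to\infty}\PP\Big(\sup_{t\leq T}\int_{|\xi|>R}|\widehat{\chi\eta^N_t}(\xi)|^2(1+|\xi|^2)^{-s}d\xi>\delta\Big)=0 .
\]
\end{lemma}

\begin{proof}
Write $\chi\eta^N_t=P^1_t+P^2_t+P^3_t$, where $P^1_t=\chi\tilde\eta^N_t$ and
\[
P^2_t=\frac1{\sqrt N}\sum_i\big(\chi(\theta^i(t))-\chi(\bar\theta^i(t))\big)\delta_{\theta^i(t)},\qquad
P^3_t=\frac1{\sqrt N}\sum_i\chi(\bar\theta^i(t))\big(\delta_{\theta^i(t)}-\delta_{\bar\theta^i(t)}\big).
\]
We prove both assertions for each term. By \eqref{flow}, there is a ball $U$ such that $\chi(X_t(\theta))=0$ for all $t\leq T$ whenever $\theta\notin U$.

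Fix $0<\gamma<\min(1,\beta/2)$. The function $\chi(X_t(\theta))e^{-\mathrm i\xi\cdot X_t(\theta)}$ is bounded by one. It is Lipschitz in $t$ with constant $C(1+|\xi|)$, uniformly in $\theta$. The Marcinkiewicz--Zygmund inequality therefore gives, for $p\geq2$,
\[
\E|\hat P^1_t(\xi)-\hat P^1_r(\xi)|^p\leq C_p(1+|\xi|)^{\gamma p}|t-r|^{\gamma p}.
\]
Also $\E|\hat P^1_0(\xi)|^2\leq1$. Choosing $\gamma p>1$ in Kolmogorov's criterion gives $\E\sup_t|\hat P^1_t(\xi)|^2\leq C(1+|\xi|)^{2\gamma}$. On $\Omega_N$ we have $|\hat P^2_t(\xi)|\leq CN^{-1}\sum_iZ^i_*$, so $\E[\one_{\Omega_N}\sup_t|\hat P^2_t(\xi)|^2]\leq C$. Both bounds are integrable against $(1+|\xi|^2)^{-s}d\xi$, which settles $P^1$ and $P^2$.

For $P^3$, apply Lemma \ref{L:displace} with $z_i=\bar\theta^i(t)$ and $a_i=Z^i_t$. By \eqref{flow} and \eqref{scale}, on $\Omega_N$,
\[
\sup_{t\leq T}[P^3_t]_\eps^2\leq C\eps^{\beta/2}+\frac C{N^2}\sum_{i\neq j}\one_U(\theta^i_0)\one_U(\theta^j_0)(Z^i_*)^2\,\Gamma_\eps(\theta^i_0-\theta^j_0).
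\]
Conditioning on $\F_0$ and using \eqref{condbound}, we obtain
\[
\E\Big[\frac{\one_{\Omega_N}}{(1+\zeta_*)^2}\sup_{t\leq T}[P^3_t]_\eps^2\Big]\leq C\eps^{\beta/2}+C\iint_{U\times U}\Gamma_\eps(\theta-\theta')\,\bar\mu_0(d\theta)\bar\mu_0(d\theta').
\]
The right side is finite for $\eps=1$ by Lemma \ref{L:energy}. It tends to zero with $\eps$ by dominated convergence. Since $\zeta_*$ is bounded in probability, \eqref{highfreq} completes the proof.
\end{proof}

\section{Identification of the Limit}\label{S:ident}

We construct the limit first, and then show that the displacements satisfy its linear equation up to a vanishing error. Condition \eqref{cond} is not used in this section.

\subsection{The limit process}

For $\theta\in\K$, let $L_t(\theta)$ be the Jacobian matrix of $v_t$ at $X_t(\theta)$, or zero if it does not exist. By \eqref{vLip}, $|L_t(\theta)|\leq C\ell(\theta)$. Let $J_{t,r}(\theta)$ solve $\partial_tJ_{t,r}=L_tJ_{t,r}$ with $J_{r,r}=I$. Then $J_{t,r}=J_{t,0}J_{0,r}$ is continuous in $(t,r)\in[0,T]^2$ and bounded by $e^{C\ell(\theta)}$. Define two elements of $\HH^D$ by
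\[
b_t(\theta)=b(X_t(\theta)),\qquad\psi_t(\theta)=\alpha(y-\bar g_t)\,b_t(\theta)-v_t(X_t(\theta)).
\]
Both are continuous in $(t,\theta)$ by \eqref{b2}, and have norm at most $C\ell(\theta)$. The function $\psi_t(\theta)$ is centered under $\pi$.

Let $\GG$ and $\BB$ be independent centered Gaussian processes, linear on $L^2(\bar\mu_0)$ and $L^2([0,T];\HH)$ respectively, with
\[
\E\,\GG(F)^2=\Var_{\bar\mu_0}(F),\qquad\E\,\BB(\Psi)^2=\int_0^T\Var_\pi(\Psi_r)\,dr .
\]
They extend coordinatewise to integrands with values in a Hilbert space. We write $\int_0^t\Psi_r\,d\BB_r=\BB(\one_{[0,t]}\Psi)$ and choose jointly measurable versions. Set $Y_t(\theta)=\int_0^tJ_{t,r}(\theta)\psi_r(\theta)\,d\BB_r$, and consider the system
\begin{equation}\label{Zh}
Z_t(\theta)=Y_t(\theta)-\alpha\int_0^tJ_{t,r}(\theta)\big(h_r,b_r(\theta)\big)dr,\qquad
h_t=\GG(\phi\circ X_t)+\int b_t\cdot Z_t\,d\bar\mu_0 .
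\end{equation}
Substituting the first equation into the second gives a linear Volterra equation for $h$ in $\HH$, with a bounded deterministic kernel. It has a unique solution with $\sup_t\E\norm{h_t}^2<\infty$. We define
\begin{equation}\label{etabar}
\la f,\bar\eta_t\ra=\GG(f\circ X_t)+\int\nabla f(X_t(\theta))\cdot Z_t(\theta)\,\bar\mu_0(d\theta).
\end{equation}
This makes sense for every bounded Borel $f$ that is differentiable $\bar\mu_t$-almost everywhere with bounded gradient. All these processes are linear in $(\GG,\BB)$, and hence centered Gaussian.

\begin{lemma}\label{L:SPDE}
The pair $(\bar\eta,h)$ satisfies \eqref{SPDE}, with $\bar M$ as in Theorem \ref{T:main}(c).
\end{lemma}

\begin{proof}
By \eqref{Zh}, $Z_0=0$ and $dZ_t=[L_tZ_t-\alpha(h_t,b_t)]dt+\psi_t\,d\BB_t$. The product rule and Assumption \ref{A2} give, for $\bar\mu_0$-almost every $\theta$,
\[
d\big(\nabla f(X_t)\cdot Z_t\big)=\nabla(v_t\cdot\nabla f)(X_t)\cdot Z_t\,dt-\alpha\big(h_t,b_t\cdot\nabla f(X_t)\big)dt+\nabla f(X_t)\cdot\psi_t\,d\BB_t .
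\]
Integrate against $\bar\mu_0$ and add the identity $\GG(f\circ X_t)=\GG(f)+\int_0^t\GG((v_r\cdot\nabla f)\circ X_r)dr$. The stochastic Fubini theorem gives \eqref{SPDE} with $\la f,\bar M_t\ra=\int_0^t\big(\int\nabla f(X_r)\cdot\psi_r\,d\bar\mu_0\big)d\BB_r$. This martingale has the stated variance and is independent of $\bar\eta_0=\GG$.
\end{proof}

\subsection{Linearization of the displacements}

Call a family of nonnegative errors $(e^i)_{i\leq N}$ \emph{negligible} if $\E[\one_{\Omega_N}N^{-1}\sum_ie^{\lambda\ell_i}e^i]\to0$ for every $\lambda$. Our families are exchangeable, so it suffices to consider $i=1$. By \eqref{uncond} and the Cauchy--Schwarz inequality, any error bounded on $\Omega_N$ by
\begin{equation}\label{negl}
e^{C\ell_i}(1+Z^i_*+h_*)\,o^i_N,\qquad\text{where }0\leq o^i_N\leq C\text{ and }o^1_N\to0\text{ in probability},
\end{equation}
is negligible. With $t_k=k/N$, define
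\begin{align*}
M^N_t(\theta)&=\frac1{\sqrt N}\sum_{k<\floor{Nt}}\psi_{t_{k+1}}(\theta)(x_k,y_k),\\
Y^N_t(\theta)&=\frac1{\sqrt N}\sum_{k<\floor{Nt}}J_{t,t_{k+1}}(\theta)\,\psi_{t_{k+1}}(\theta)(x_k,y_k).
\end{align*}
These random fields are independent of the initial parameters.

\begin{lemma}\label{L:linear}
The following family is negligible:
\[
\sup_{t\leq T}\Big|Z^i_t-Y^N_t(\theta^i_0)+\alpha\int_0^tJ_{t,r}(\theta^i_0)\big(h^N_r,b_r(\theta^i_0)\big)dr\Big| .
\]
\end{lemma}

\begin{proof}
We make three replacements in \eqref{Zeq}. For the first, let
\[
\omega(\theta,\delta)=\int_0^T\sup_{0<|z|\leq\delta}\frac{|v_r(X_r(\theta)+z)-v_r(X_r(\theta))-L_r(\theta)z|}{|z|}\,dr .
\]
By \eqref{vLip} the integrand is at most $C\ell(\theta)$. Assumption \ref{A2}, Fubini's theorem and dominated convergence show that $\omega(\theta,\delta)\downarrow0$ as $\delta\downarrow0$, for $\bar\mu_0$-almost every $\theta$. Replacing the first term of the integrand in \eqref{Zeq} by $L_r(\theta^i_0)Z^i_r$ costs at most $Z^i_*\,\omega(\theta^i_0,Z^i_*/\sqrt N)$. This has the form \eqref{negl}, because $\theta^1_0$ has law $\bar\mu_0$ and $Z^1_*/\sqrt N\to0$ in probability.

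Second, replacing $b(\theta^i(r))$ by $b_r(\theta^i_0)$ costs at most $C\ell_ih_*\kappa(Z^i_*/\sqrt N)$, by \eqref{b2} and \eqref{beforetau}. This also has the form \eqref{negl}.

Third, $\mathcal M^i_t-M^N_{t\wedge T_N}(\theta^i_0)$ is a martingale. For $k<\floor{NT}\wedge\tau$, its $k$th increment is $\alpha/\sqrt N$ times the centered value at $(x_k,y_k)$ of the function
\[
(y-g^N_k)\big(b(\theta^i_k)-b_{t_{k+1}}(\theta^i_0)\big)-(g^N_k-\bar g_{t_{k+1}})\,b_{t_{k+1}}(\theta^i_0).
\]
Taking left limits at $t_{k+1}$ shows that $|\theta^i_k-\bar\theta^i(t_{k+1})|\leq Z^i_*/\sqrt N$ and $\norm{g^N_k-\bar g_{t_{k+1}}}\leq h_*/\sqrt N$. Apply \eqref{b2} to the first product. The second is bounded pointwise by $C\ell_i\varpi$ and in $L^1(\pi)$ by $C\ell_ih_*/\sqrt N$, so \eqref{interp} applies. Doob's inequality gives
\[
\E\Big[\one_{A_N}\sup_{t\leq T_N}|\mathcal M^1_t-M^N_t(\theta^1_0)|^2\Big]\leq C\,\E\Big[\ell_1^2\Big(\kappa(Z^1_*/\sqrt N)^2+\kappa(h_*/\sqrt N)^2\Big)\Big]\longrightarrow0 .
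\]
This error is negligible by the Cauchy--Schwarz inequality. Thus, up to an error whose supremum over $t\leq T$ is negligible,
\[
Z^i_t=\int_0^t\Big[L_r(\theta^i_0)Z^i_r-\alpha\big(h^N_r,b_r(\theta^i_0)\big)\Big]dr+M^N_t(\theta^i_0).
\]
Solving by variation of constants multiplies the error by at most $e^{C\ell_i}$, and the lemma follows.
\end{proof}

\subsection{Convergence against test functions}

We shall twice use the following approximation theorem \cite[Theorem 3.2]{Bill}, in which $\Rightarrow$ denotes convergence in distribution in a separable metric space. Suppose that $V^{N,m}\Rightarrow V^m$ as $N\to\infty$, that $V^m\Rightarrow V$, and that $\lim_m\limsup_N\PP(\mathrm{dist}(V^{N,m},V^N)>\delta)=0$ for all $\delta>0$. Then $V^N\Rightarrow V$.

\begin{lemma}\label{L:fdd}
Let $f_1,\dots,f_m\in C_c^\infty(\R^D)$ and $E=\HH\times\R^m$. Then
\[
U^N:=\big(h^N,\la f_1,\eta^N\ra,\dots,\la f_m,\eta^N\ra\big)\Rightarrow\big(h,\la f_1,\bar\eta\ra,\dots,\la f_m,\bar\eta\ra\big)
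\]
in $D_E([0,T])$, and the limit has continuous paths.
\end{lemma}

\begin{proof}
Let $\Phi=(\phi,f_1,\dots,f_m)$, and let $F_t(\theta)\in E^D$ be its gradient at $X_t(\theta)$. The first component of $F_t(\theta)$ is $b_t(\theta)$. By \eqref{b3} and Taylor's formula,
\[
\sup_{t\leq T}\big\|\sqrt N\big(\Phi(\theta^i(t))-\Phi(\bar\theta^i(t))\big)-F_t(\theta^i_0)\cdot Z^i_t\big\|_E
\]
has a bound of the form \eqref{negl}. Lemma \ref{L:linear} therefore gives
\begin{equation}\label{Volterra}
U^N_t=S^N_t+W^N_t-\alpha\int_0^tQ^N_{t,r}h^N_r\,dr+o(1),
\end{equation}
where $o(1)$ tends to zero in probability uniformly in $t$, $S^N_t=\la\Phi,\tilde\eta^N_t\ra$, and
\[
W^N_t=\la F_t\cdot Y^N_t,\nu^N_0\ra,\qquad Q^N_{t,r}g=\la F_t\cdot J_{t,r}(g,b_r),\nu^N_0\ra\quad(g\in\HH).
\]

The kernel $Q^N$ is an average of i.i.d.\ integrable variables in the separable Banach space of continuous functions from $[0,T]^2$ to the Hilbert--Schmidt operators $\HH\to E$. By the law of large numbers it converges uniformly to the kernel $Q$ obtained by replacing $\nu^N_0$ with $\bar\mu_0$. Since $\sup_t\norm{h^N_t}$ is bounded in probability, we may replace $Q^N$ by $Q$ in \eqref{Volterra}. The central limit theorem in the Hilbert space $W^{1,2}([0,T];E)$ gives $S^N\Rightarrow S$ in $C_E([0,T])$, where $S_t=\GG(\Phi\circ X_t)$.

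We claim that $(S^N,W^N)\Rightarrow(S,W)$, where $W_t=\la F_t\cdot Y_t,\bar\mu_0\ra$. The path $\Psi_t=J_{0,t}\psi_t$ is continuous in $L^2(\bar\mu_0\otimes\pi;\R^D)$. Given $\delta>0$, it is therefore uniformly within $\delta$ of a finite sum
\[
\Psi^\delta_t=\sum_j\one_{I_j}(t)\,q_j(\theta)\,e_j(x,y),
\]
with intervals $I_j$, functions $q_j\in L^2(\bar\mu_0;\R^D)$, and centered $e_j\in\HH$. Define $W^{N,\delta}$ and $W^\delta$ by replacing $J_{t,r}\psi_r=J_{t,0}\Psi_r$ with $J_{t,0}\Psi^\delta_r$. We have $\norm{F_t}_{E^D}|J_{t,0}|\leq e^{C\ell}$. The Cauchy--Schwarz inequality and Doob's inequality, applied conditionally on $\F_0$ in the first term, give
\[
\E\sup_t\norm{W^N_t-W^{N,\delta}_t}_E+\E\sup_t\norm{W_t-W^\delta_t}_E\leq C\delta .
\]
Moreover,
\[
W^{N,\delta}_t=\sum_j\la F_t\cdot J_{t,0}q_j,\nu^N_0\ra\ \frac1{\sqrt N}\sum_{k<\floor{Nt}}\one_{I_j}(t_{k+1})\,e_j(x_k,y_k).
\]
The first factors converge uniformly to deterministic continuous functions, by the law of large numbers in $C_E([0,T])$. The second factors are independent of $S^N$. By Donsker's theorem they converge jointly to $\int_0^t\one_{I_j}e_j\,d\BB$. Hence $(S^N,W^{N,\delta})\Rightarrow(S,W^\delta)$. Letting $\delta\to0$ proves the claim and the continuity of $W$.

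Finally, consider the equation $U_t=p_t-\alpha\int_0^tQ_{t,r}U^\HH_r\,dr$, where $U^\HH$ is the first component of $U$. Its solution map $p\mapsto U$ is linear and bounded for the supremum norm, and it preserves continuity. It is thus continuous for the Skorokhod topology at every continuous path. By \eqref{Volterra}, $U^N$ converges to the solution with $p=S+W$. By \eqref{Zh} and \eqref{etabar}, this is the stated limit.
\end{proof}

\section{Regularity of the Limit}\label{S:nec}

The next lemma shows that the limit cannot be more regular than \eqref{cond} permits. Noise of rank two is enough for this. Full rank would be too much to ask, since for ReLU units $b(\theta,x)$ is always orthogonal to $(c,-w)$.

\begin{lemma}\label{L:nec}
Let $D/2<s\leq D/2+1$, and let $\theta_*\in\Theta\cap\K$ be such that $\Sigma(\theta_*)$ has rank at least two. Suppose that, for each $t\in(0,T]$, $\bar\eta_t\in W^{-s,2}(\Theta)$ almost surely. Then $\bar\mu_0$ satisfies \eqref{energy} on a neighborhood $U$ of $\theta_*$.
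\end{lemma}

\begin{proof}
Here $0<\beta\leq2$. Choose an invertible matrix $A$ such that $P=A\Sigma(\theta_*)A^\top$ is an orthogonal projection. Then $\tr P\geq2$.

\emph{Step 1: a pointwise bound.} Let $K^\eps=K_1-K_\eps$ and $G^\eps(z)=\int_\eps^1k_u(z)u^{\beta/2-2}du$. We have $\nabla^2k_u=(zz^\top/u^2-I/u)k_u$. Since $2\partial_uk_u=|z|^2k_u/u^2$, integration by parts gives
\[
\int_\eps^1\frac{|z|^2}{u^2}k_u(z)\,u^{\beta/2-1}du\leq2+(2-\beta)G^\eps(z).
\]
It follows that $|\nabla^2K^\eps|\leq C(1+G^\eps)$ and
\[
-\tr(P\nabla^2K^\eps)\geq(\tr P-2+\beta)G^\eps-2\geq\beta G^\eps-2 .
\]
Hence there is $\delta>0$, independent of $\eps$, such that every matrix $P'$ with $|P'-P|\leq\delta$ satisfies
\begin{equation}\label{pointwise}
-\tr(P'\nabla^2K^\eps)\geq\tfrac\beta2G^\eps-C .
\end{equation}

\emph{Step 2: the covariance at a small time.} For $\theta\in\K$ near $\theta_*$, the time integral in the formula \eqref{Zh} for $Z_t(\theta)$ is $O(t)$ in $L^2(\PP)$. Also, $J_{t,r}(\theta)\psi_r(\theta)\to\psi_0(\theta_*)$ in $\HH^D$ as $r,t\to0$ and $\theta\to\theta_*$. Therefore
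\[
P_t(\theta,\theta'):=t^{-1}\E\big[AZ_t(\theta)(AZ_t(\theta'))^\top\big]\longrightarrow P\qquad\text{as }t\to0\text{ and }\theta,\theta'\to\theta_* .
\]
Choose a nonnegative $\chi\in C_c^\infty(\Theta)$ with small support, equal to one near $\theta_*$. Then fix $t>0$ small, and write $\chi_t=\chi\circ X_t$. By \eqref{flow} and \eqref{vLip}, we can arrange that $|P_t(\theta,\theta')-P|\leq\delta$ whenever $\chi_t(\theta)\chi_t(\theta')\neq0$, and that $\chi_t=1$ on $U\cap\K$ for some ball $U$ around $\theta_*$.

\emph{Step 3: the energy.} Consider the vector measure
\[
\mathbf n=\int\chi_t(\theta)\,AZ_t(\theta)\,\delta_{AX_t(\theta)}\,\bar\mu_0(d\theta).
\]
For smooth $f$, put $\tilde f(z)=\chi(z)f(Az)$. By \eqref{etabar},
\[
-\la f,\nabla\cdot\mathbf n\ra=\la\tilde f,\bar\eta_t\ra-\GG(\tilde f\circ X_t)-\int f(AX_t)\,\nabla\chi(X_t)\cdot Z_t\,d\bar\mu_0 .
\]
Each term on the right, viewed as a distribution acting on $f$, lies in $L^2(\PP;H^{-s})$. For the first, this follows from the hypothesis, since a Gaussian variable in a separable Hilbert space is square integrable. The Fourier transforms of the other two are bounded in $L^2(\PP)$ uniformly in $\xi$, and $s>D/2$. Thus $\E\norm{\nabla\cdot\mathbf n}_{-s}^2<\infty$.

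Write $z=A(X_t(\theta)-X_t(\theta'))$. The kernel $K^\eps$ is smooth, and Fourier inversion as in \eqref{fourier} gives
\begin{multline*}
-t\iint\chi_t(\theta)\chi_t(\theta')\tr\big(P_t(\theta,\theta')\nabla^2K^\eps(z)\big)\,\bar\mu_0(d\theta)\bar\mu_0(d\theta')\\
=c_D\,\E\int|\xi\cdot\hat{\mathbf n}(\xi)|^2\int_\eps^1u^{s-1}e^{-u|\xi|^2/2}du\,d\xi\leq C\,\E\norm{\nabla\cdot\mathbf n}_{-s}^2 .
\end{multline*}
Insert \eqref{pointwise} and let $\eps\downarrow0$. Monotone convergence yields $\iint_{U\times U}G(z)\,d\bar\mu_0\,d\bar\mu_0<\infty$. Since $|z|\leq C|\theta-\theta'|$ there, \eqref{GGamma} and \eqref{scale} give \eqref{energy}.
\end{proof}

\section{Proof of the Main Result}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Part (c) is contained in Lemmas \ref{L:SPDE} and \ref{L:fdd}.

For (a), let $V=W^{-s,2}(\Theta)$. Choose an orthonormal basis $\{f_j\}$ of $W_0^{s,2}(\Theta)$ inside $C_c^\infty(\Theta)$. Let $\Pi_m$ be the orthogonal projection of $V$ onto the span of the first $m$ vectors of the dual basis. Apply Lemma \ref{L:contain} with $\chi=1$ on $\Theta$. The operator that keeps the frequencies $|\xi|\leq R$ and then restricts to $\Theta$ is compact from $H^{-s}$ to $V$, by the Arzel\`a--Ascoli theorem. Its composition with $I-\Pi_m$ therefore tends to zero in norm. The two assertions of Lemma \ref{L:contain} now give, for all $\delta>0$,
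\begin{equation}\label{tail}
\lim_{m\to\infty}\limsup_{N\to\infty}\PP\Big(\sup_{t\leq T}\norm{(I-\Pi_m)\eta^N_t}_V>\delta\Big)=0 .
\end{equation}
By Lemma \ref{L:fdd}, $\Pi_m\eta^N\Rightarrow\Pi_m\bar\eta$, where $\Pi_m\bar\eta$ denotes the continuous process with coordinates $\la f_j,\bar\eta\ra$, $j\leq m$. By \eqref{tail} and the portmanteau theorem, $\{\Pi_m\bar\eta\}$ is Cauchy in probability in $C_V([0,T])$. The approximation theorem shows that $\eta^N$ converges in distribution to its limit. Applying Lemma \ref{L:fdd} with one further test function identifies this limit with $\bar\eta$.

For (b), there is nothing to prove if $s>D/2+1$, since every probability measure then lies in $H^{1-s}$. Suppose $D/2<s\leq D/2+1$. By (a), $\eta^N_t\Rightarrow\bar\eta_t$ in $W^{-s_0,2}(\Theta)$ for any $s_0>D/2+1$. The norm of $W^{-s,2}(\Theta)$ is lower semicontinuous on that space, and by hypothesis its values at $\eta^N_t$ are bounded in probability. Hence $\bar\eta_t\in W^{-s,2}(\Theta)$ almost surely. The support of $\bar\mu_0$ lies in $\K$, because in case (B) the closure of $\K$ is $\K\cup\{0\}$ and $\Sigma(0)=0$. Lemmas \ref{L:nec} and \ref{L:energy} now give $\bar\mu_0\in H^{1-s}_{\rm loc}$.

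It remains to exclude $s\leq D/2$. If a finite signed measure $\nu$ has an atom, then by Wiener's theorem the mean of $|\hat\nu|^2$ over $\{R\leq|\xi|\leq2R\}$ has a positive limit, so $\nu\notin H^{-s}$. Unless $\bar\mu_0$ is a Dirac mass, $\eta^N_0$ has an atom in a sufficiently large $\Theta$ with positive probability. After multiplying by a cutoff, we see that it then fails to belong to $W^{-s,2}(\Theta)$. If $\bar\mu_0$ is a Dirac mass, relative compactness for $s$ implies relative compactness for the exponent $D/2+1$. The previous paragraph would then give $\bar\mu_0\in H^{-D/2}$, which is false.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
Condition \eqref{cond} is automatic for $s>D/2+1$. If balls of radius $r$ have mass at most $Cr^\gamma$, a dyadic decomposition gives \eqref{energy} whenever $\beta>2-\gamma$. A bounded density allows $\gamma=2$, since $D\geq2$. For such a law, the argument excluding $s\leq D/2$ does not use the rank condition.

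For the last assertion, take $\sigma=\tanh$, $x$ uniform on a cube, $y$ an independent symmetric sign, and $\bar\mu_0=\delta_{\theta_*}$ with $c_*\neq0$ and $w_*\neq0$. Then $\Sigma(\theta_*)\geq\alpha^2\int b(\theta_*)b(\theta_*)^\top d\pi$. This matrix has rank at least two, because $\tanh z$ and $z\tanh'z$ are linearly independent on every interval. Theorem \ref{T:main}(b) applies.
\end{proof}

\section{ReLU Units with Gaussian Initialization}\label{S:counter}

We now prove Theorem \ref{T:counter}. In this example the units with $w<0$ feel only noise, of size $N^{-1/2}$. The noise pushes about $\sqrt N$ of them across $w=0$. They are then carried into a region to which the limiting measure gives no mass, where they produce a nonnegative fluctuation.

\begin{proof}[Proof of Theorem \ref{T:counter}]
Write $z_\pm=\max(\pm z,0)$. Then $g^N_k(x)=a^+_kx_++a^-_kx_-$, with $a^\pm_k=\la cw_\pm,\nu^N_k\ra$. Put
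\[
\eps^+_k=\frac\alpha N(1-a^+_k)x_k^2\one_{\{x_k>0\}},\qquad\eps^-_k=\frac\alpha N(y_k-a^-_k|x_k|)|x_k|\one_{\{x_k<0\}} .
\]
At step $k$, the pair $(c+w,\,c-w)$ of a unit is multiplied componentwise by
\begin{equation}\label{mult}
(1+\eps^+_k,\ 1-\eps^+_k)\quad\text{if }w>0,\qquad(1-\eps^-_k,\ 1+\eps^-_k)\quad\text{if }w<0 .
\end{equation}
Given $\F_k$, the variables $\eps^\pm_k$ have no atoms other than zero. So almost surely no $w^i_k$ vanishes, and the value of $\sigma'(0)$ is irrelevant.

We work on the event where $\la|\theta|^2,\nu^N_0\ra\leq3$ and $|a^+_0|\leq1/20$, whose probability tends to one. If $t$ is small enough, induction on $k\leq Nt$ gives, for large $N$,
\[
|\theta^i_k|\leq2|\theta^i_0|,\qquad|\eps^\pm_k|\leq13\alpha/N,\qquad|a^+_k|\leq1/10 .
\]
In particular $\eps^+_k\geq0$. Below, $k\leq Nt$ and the constants $C$ do not depend on $t$.

\emph{Step 1: the motion of units with $w<0$.} Let
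\[
S_k=\sum_{j<k}\eps^-_j,\qquad V_k=\frac\alpha{\sqrt N}\sum_{j<k}y_j|x_j|\one_{\{x_j<0\}},
\]
and let $S^*_k$ and $V^*_k$ be the running maxima of $|S|$ and $|V|$. Put $m_k=S^*_k+1/N$. By \eqref{mult}, a unit with $w_j,\dots,w_{l-1}<0$ and $l\leq k$ satisfies $|\theta_l-\theta_j|\leq C|\theta_0|m_k$. If a unit has $w>0$ at some step up to $k$, then considering the first and the last such step shows that $(w_0)_-$ and $(w_k)_-$ are both at most $C|\theta_0|m_k$. In every case,
\[
|c_k(w_k)_--c_0(w_0)_-|\leq C|\theta_0|^2m_k .
\]
Thus $|a^-_k|\leq|a^-_0|+Cm_k$, and
\[
\max_{j\leq k}|\sqrt NS_j-V_j|\leq\alpha t\sqrt N\big(|a^-_0|+Cm_k\big).
\]
Now $\sqrt NS^*_k$ is at most $V^*_k$ plus the left side. For small $t$ we can absorb this term and obtain
\begin{equation}\label{SV}
\max_{j\leq k}|\sqrt NS_j-V_j|\leq\tfrac14\big(V^*_k+\sqrt N|a^-_0|+1\big).
\end{equation}
The variable $\sqrt Na^-_0$ is asymptotically normal. It is independent of $V$, and $V_{\floor{N\cdot}}$ converges to a nondegenerate Brownian motion. In particular $S^*_{\floor{Nt}}\to0$ in probability.

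\emph{Step 2: a region of vanishing mass.} By \eqref{mult}, no unit enters or leaves the cone $\mathcal C=\{c>|w|\}$. On $\mathcal C$ we use the coordinates $q=c^2-w^2$ and $\vartheta=\artanh(w/c)$, in which $\bar\mu_0$ has a continuous positive density. We have $q_k=q_0(1+O(1/N))$. At step $k$, a positive $\vartheta$ increases by $\artanh\eps^+_k$, and a negative $\vartheta$ changes by $-\artanh\eps^-_k$. Replacing $\artanh\eps$ by $\eps$ causes a total error $O(N^{-2})$.

Let $\gamma=\alpha\E[x_+^2]$. By the law of large numbers, with probability tending to one, for all $j\leq Nt$,
\begin{equation}\label{clock}
0.9\gamma\Big(t-\frac jN\Big)-0.01\gamma t\leq\sum_{j\leq k<\floor{Nt}}\eps^+_k\leq1.1\gamma\Big(t-\frac jN\Big)+0.01\gamma t .
\end{equation}
Choose $f\in C_c^\infty(\mathcal C)$ with $0\leq f\leq1$, supported in $\{0<\vartheta<0.8\gamma t\}$, and equal to one on $\{0.2\gamma t\leq\vartheta\leq0.6\gamma t,\ 1/2\leq q\leq3\}$. Under \eqref{clock}, a unit with $\vartheta_0>0$ ends with $\vartheta>0.8\gamma t$. A unit with $\vartheta_0<-m_{\floor{Nt}}$ keeps $\vartheta<0$. So only units with $-m_{\floor{Nt}}\leq\vartheta_0<0$ contribute to $\la f,\mu^N_t\ra$. Since $m_{\floor{Nt}}\to0$ in probability,
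\begin{equation}\label{tozero}
\la f,\mu^N_t\ra\to0\quad\text{in probability}.
\end{equation}

\emph{Step 3: the number of units in the region.} Fix $M>8$, and let $n_1=\floor{Nt/2}$ and $n_2=\floor{3Nt/4}$. By Donsker's theorem, the probability of the event
\[
\sqrt N|a^-_0|\leq1,\qquad V^*_{n_1}\leq1,\qquad V^*_{n_2}\leq2M,\qquad V_{n_2}\leq-M
\]
has a positive lower limit. On this event, \eqref{SV} gives $\sqrt NS^*_{n_1}\leq7/4$ and $\sqrt NS_{n_2}\leq-(M-1)/2$. Consider a unit with
\begin{equation}\label{strip}
1\leq q_0\leq2,\qquad-M/4\leq\sqrt N\vartheta_0\leq-2 .
\end{equation}
Up to its first positive value, $\vartheta_k=\vartheta_0-S_k+O(N^{-2})$. That first positive value is therefore taken at a step in $(n_1,n_2]$, and it is $O(1/N)$. By \eqref{clock}, the unit lies in $\{f=1\}$ at step $\floor{Nt}$.

The number of units satisfying \eqref{strip} is binomial, with mean asymptotic to $c_1(M-8)\sqrt N$, where $c_1>0$ does not depend on $M$. Hence, for every $M>8$,
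\begin{equation}\label{unbounded}
\liminf_{N\to\infty}\PP\Big(\sqrt N\la f,\mu^N_t\ra\geq\tfrac12c_1(M-8)\Big)>0 .
\end{equation}

Suppose that a subsequence of $\sqrt N(\la f,\mu^N_t\ra-m)$ converges in distribution. By \eqref{tozero}, $m=0$. The limit is then nonnegative, and it is unbounded by \eqref{unbounded}. No Gaussian law has both properties.
\end{proof}

\section{Conclusion}\label{S:concl}

When the gradient noise is nondegenerate, the central limit theorem for the empirical measure holds in $H^{-s}_{\rm loc}$ exactly when $s>D/2$ and $\bar\mu_0\in H^{1-s}_{\rm loc}$. The criterion is the same for smooth activations and for ReLU units initialized in the cone $|c|\leq|w|$. Our results concern a fixed time horizon and give no rate of convergence. The counterexample of Theorem \ref{T:counter} has a one-dimensional input. For $d\geq2$ and regular data, we do not know the fluctuations of ReLU networks whose units can reach $w=0$.

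\appendix

\section{Proof of Lemma \ref{L:flow}}\label{App:flow}

We use Lemma \ref{L:basic}, whose proof does not involve the flow. For $R>0$, let $p_R$ be the radial retraction of $\mathcal G$ onto its ball of radius $R$, which is $2$-Lipschitz. For $g\in C_{\mathcal G}([0,T])$, set $v^g_t(\theta)=\alpha\int(y-p_Rg_t)\,b(\theta)\,d\pi$. This field is continuous in $t$ and bounded by $C_R\ell(\theta)$. For $\bar\theta\in\K$,
\begin{equation}\label{vg}
|v^g_t(\theta)-v^{g'}_t(\bar\theta)|\leq C_R\,\ell(\bar\theta)\big(|\theta-\bar\theta|+\norm{g_t-g'_t}_*\big).
\end{equation}
The proof of \eqref{b2} also shows that $v^g_t$ is locally Lipschitz, on $\R^D$ in case (A) and on $\{w\neq0\}$ in case (B). In case (B), the identity $\sigma(z)=z\sigma'(z)$ shows that $c^2-|w|^2$ is constant along trajectories. A trajectory starting in $\K$ thus satisfies $|\dot w|\leq C_R|c|\leq C_R|w|$, and never reaches $w=0$. In both cases the flow $X^g$ is defined on $[0,T]\times\K$, preserves $\K$, and satisfies $\ell(X^g_t(\theta))\leq C_R\ell(\theta)$.

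Let $(\mathcal Tg)_t=\int\phi(X^g_t(\theta))\,\bar\mu_0(d\theta)$. By \eqref{b1}, \eqref{vg} and Gronwall's lemma, $\mathcal T$ maps $C_{\mathcal G}([0,T])$ to itself, and
\[
\norm{(\mathcal Tg)_t-(\mathcal Tg')_t}_*\leq\la e^{C_R\ell},\bar\mu_0\ra\int_0^t\norm{g_r-g'_r}_*\,dr .
\]
Picard iteration gives a unique fixed point $\bar g$. As long as $\norm{\bar g_t}_*<R$, it solves \eqref{MF}, and by \eqref{b3},
\[
\frac d{dt}\norm{y-\bar g_t}^2=-\frac2\alpha\la|v_t|^2,\bar\mu_t\ra\leq0 .
\]
During that time, $|v_t(\theta)|\leq\alpha\norm{y-\bar g_0}\,\norm{b(\theta)}\leq C\ell(\theta)$ with $C$ independent of $R$. This gives the first line of \eqref{flow}, and a bound on $\norm{\bar g_t}_*$ that is independent of $R$. For large $R$ the truncation is therefore never active, which proves existence. Any solution is a fixed point of $\mathcal T$ for all large $R$, which proves uniqueness. The second line of \eqref{flow} follows from \eqref{vg} with $g=g'=\bar g$, by applying Gronwall's lemma forward and backward in time. \qed

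\section{Verification of the Examples}\label{App:examples}

We check the three cases of Remark \ref{R:examples}. If $\sigma'$ is Lipschitz, then (A) holds because $\int\varpi|x|\,d\pi<\infty$. In case (i), $v_t$ is $C^1$ by dominated convergence.

In case (ii), $\bar\mu_t$ has a density by \eqref{flow}. Once (A) is known, $v_t$ is locally Lipschitz, and Assumption \ref{A2} follows from Rademacher's theorem. It remains to check (A) for $\sigma(z)=\max(-1,\min(z,1))$. Let $|x|\leq R$ and $\delta=|w-\bar w|$. We may assume $R\delta\leq1/2$. If $\sigma'(w\cdot x)\neq\sigma'(\bar w\cdot x)$, then $\big||\bar w\cdot x|-1\big|\leq R\delta$. This forces $|\bar w|\geq1/(2R)$ and confines $x$ to two slabs of width at most $4R^2\delta$. Their probability is $O(\delta)$.

In case (iii), the $x$-marginal of the measure $\varpi\,d\pi$ has a bounded density that decays faster than any power. So $x/|x|$ has a bounded density on the unit sphere under this measure. If $\sigma'(w\cdot x)\neq\sigma'(\bar w\cdot x)$, then $|\bar w\cdot x|\leq|w-\bar w|\,|x|$. This places $x/|x|$ in a band of spherical measure at most $C|w-\bar w|/|\bar w|$, which proves (B). In polar coordinates,
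\[
v_t(c,w)=\big(w\cdot V_t(w),\ c\,V_t(w)\big),\qquad V_t(w)=\int_{S^{d-1}}\sigma'(w\cdot u)\,u\,p_t(u)\,du,
\]
where $p_t$ is continuous by dominated convergence. The integral of a continuous function over the hemisphere $\{u:w\cdot u>0\}$ is a $C^1$ function of $w\neq0$. Hence $v_t$ is differentiable at every point of $\K$.

\begin{thebibliography}{99}

\bibitem{Bill} P. Billingsley. \emph{Convergence of Probability Measures}, 2nd edition. Wiley, 1999.

\bibitem{BH} W. Braun and K. Hepp. The Vlasov dynamics and its fluctuations in the $1/N$ limit of interacting classical particles. \emph{Comm. Math. Phys.} 56 (1977), 101--113.

\bibitem{CRBV} Z. Chen, G. M. Rotskoff, J. Bruna and E. Vanden-Eijnden. A dynamical central limit theorem for shallow neural networks. \emph{NeurIPS}, 2020. arXiv:2008.09623.

\bibitem{CB} L. Chizat and F. Bach. On the global convergence of gradient descent for over-parameterized models using optimal transport. \emph{NeurIPS}, 2018.

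\bibitem{DGLMNS} A. Descours, A. Guillin, G. Lacour, M. Michel, B. Nectoux and P. Stos. Quantifying uncertainty in wide two-layer neural networks: on the law of the limiting fluctuation process. arXiv:2606.05982, 2026.

\bibitem{DGMN} A. Descours, A. Guillin, M. Michel and B. Nectoux. Law of large numbers and central limit theorem for wide two-layer neural networks: the mini-batch and noisy case. \emph{J. Mach. Learn. Res.} 25 (2024). arXiv:2207.12734.

\bibitem{DL} A. Descours and G. Lacour. Fluctuations of nonlinear observables in mean field neural network training. arXiv:2610.09768, 2026.

\bibitem{FM} B. Fernandez and S. M\'el\'eard. A Hilbertian approach for fluctuations on the McKean--Vlasov model. \emph{Stochastic Process. Appl.} 71 (1997), 33--53.

\bibitem{GGK} B. Gess, R. S. Gvalani and V. Konarovskyi. Conservative SPDEs as fluctuating mean field limits of stochastic gradient descent. arXiv:2207.05705, 2022.

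\bibitem{Comp} \emph{Law of large numbers and central limit theorem for trained compositional networks}. Preprint, arXiv:2612.13817, 2026.

\bibitem{Loeper} G. Loeper. Uniqueness of the solution to the Vlasov--Poisson system with bounded density. \emph{J. Math. Pures Appl.} 86 (2006), 68--79.

\bibitem{MMN} S. Mei, A. Montanari and P.-M. Nguyen. A mean field view of the landscape of two-layer neural networks. \emph{Proc. Natl. Acad. Sci. USA} 115 (2018). arXiv:1804.06561.

\bibitem{RV} G. M. Rotskoff and E. Vanden-Eijnden. Trainability and accuracy of artificial neural networks: an interacting particle system approach. \emph{Comm. Pure Appl. Math.} 75 (2022).

\bibitem{SS} J. Sirignano and K. Spiliopoulos. Mean field analysis of neural networks: a central limit theorem. \emph{Stochastic Process. Appl.} 130 (2020), 1820--1852. arXiv:1808.09372.

\bibitem{SSLLN} J. Sirignano and K. Spiliopoulos. Mean field analysis of neural networks: a law of large numbers. \emph{SIAM J. Appl. Math.} 80 (2020), 725--752.

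\bibitem{Sznitman} A.-S. Sznitman. Topics in propagation of chaos. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464. Springer, 1991.

\bibitem{WZZ} Z. Wang, X. Zhao and R. Zhu. Gaussian fluctuations for interacting particle systems with singular kernels. \emph{Arch. Ration. Mech. Anal.} 247 (2023).

\bibitem{W} S. Wojtowytsch. On the convergence of gradient descent training for two-layer ReLU-networks in the mean field regime. arXiv:2005.13530, 2020.

\end{thebibliography}

\end{document}
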